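\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}[lem]{Problem}
\def\th{\theta}\def\e{\epsilon}\def\d{\delta}\def\ld{\lambda}\def\k{\kappa}
\def\FF{\mathbb{F}}\def\bG{\mathbf{G}}\def\bS{\mathbf{S}}\def\cC{\mathcal{C}}
\def\hT{\widehat T}\def\hx{\hat x}\def\hu{\hat u}
\def\C{{\rm C}}\def\OO{{\rm O}}\def\Aut{{\rm Aut}}\def\End{{\rm End}}\def\Hom{{\rm Hom}}\def\Ad{{\rm Ad}\,}
\def\GL{{\rm GL}}\def\GU{{\rm GU}}\def\Sp{{\rm Sp}}\def\SO{{\rm SO}}
\def\PSL{{\rm PSL}}\def\PGL{{\rm PGL}}\def\PSp{{\rm PSp}}\def\PSO{{\rm PSO}}\def\PO{{\rm PO}}\def\POm{{\rm P}\Omega}
\def\demo{\noindent{\bf Proof}\hskip10pt}
\def\qed{\hfill$\Box$\vskip3mm}

\begin{document}
\begin{center}{\bf\large On Saxl's Base-Two Problem for Classical Groups}\end{center}
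\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The base size $b(G)$ of a permutation group $G$ is the least number of points whose joint stabilizer is trivial. In the 1990s Saxl proposed to classify the finite primitive groups with $b(G)=2$. For classical groups, the hardest actions are those on classes of involutions, where the usual probabilistic method fails and the answer depends on the outer automorphisms in $G$. We settle these actions for all odd $q$ and all dimensions $n\ge 20$. We then solve Saxl's problem for every almost simple group whose socle is a classical group of odd characteristic and sufficiently large dimension, see Theorem~\ref{main}. This also gives the exact base size of every non-standard action of such a group.
\end{abstract}

\section{Introduction}
Let $G$ be a finite transitive permutation group with point stabilizer $M\ne1$. A {\em base} is a set of points fixed pointwise only by the identity, and the {\em base size} $b(G)$ is the least size of a base. Thus $b(G)=2$ means that $M\cap M^g=1$ for some $g\in G$, or equivalently that $G$ has a regular suborbit.

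A primitive action of an almost simple classical group in odd characteristic is {\em non-standard} if $M$ is irreducible on the natural module. Liebeck and Shalev \cite{LS99} proved that such actions have bounded base size, and Burness \cite{B07} obtained the bound $5$. In large dimension we have $b(G)\le3$ by \cite{LS05}. What remains is to separate the values $2$ and $3$, which is a part of the following problem (see \cite{B21}).

\begin{prob}{\rm (Saxl)}\label{saxl}
Classify the finite primitive permutation groups $G$ with $b(G)=2$.
\end{prob}

The problem has been solved for alternating socles \cite{BGS1}, for sporadic socles \cite{BOW}, for almost simple groups with soluble stabilizers \cite{B21} and for diagonal type \cite{H}. It also underlies the recent work on Saxl graphs \cite{BG,CD,RT}. For classical groups, Burness, Guralnick and Saxl \cite{BGS2} dealt with Aschbacher's collection $\mathcal S$, and James \cite{J} with imprimitive subgroups of linear groups. A treatment of the geometric subgroups was announced by Burness, Guralnick and Saxl, and a result from it on field extension subgroups is quoted in \cite[Proposition 6.2]{BGL}. To our knowledge it has not appeared.

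The main obstacle is visible in their work on algebraic groups \cite{BGS3}. If $M$ is the centralizer of an involution inverting a maximal torus of rank $r$, then the generic two-point stabilizer has order $2^r$. So one cannot expect a random pair of points to be a base, and $b(G)$ depends on the rational structure.

The smallest instance is $\PSL(2,q)$ with a dihedral stabilizer, which was analysed by Chen and Du \cite{CD} in their work on the Burness--Giudici conjecture. They describe the action through involutions, study a pair of involutions through the torus containing their product, and then discard the pairs fixed by field automorphisms. We carry this idea to higher rank, where the product may also have a unipotent part.

To state the result, let $T$ be a simple classical group over $\FF_q$, with $q$ odd and natural module $V$ of dimension $n$. Let $\hT$ be its group of inner-diagonal automorphisms. The subgroups in Table~\ref{tab}, written in the notation of \cite{KL}, are centralizers of involutions $\th\in\Aut(T)$. We call these involutions {\em split}, and those in the middle column {\em principal}.

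\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
$T$ & principal & not principal\\
\hline\hline
$\PSL^\e_n(q)$ & $\OO_n(q)$ ($n$ odd), $\OO_n^+(q)$ & $\OO_n^-(q)$\\
$\PSp_n(q)$ & $\GL_{n/2}(q)$ & $\GU_{n/2}(q)$\\
$\Omega_n(q)$, $n=2k\pm1$, $k$ even & $\OO_k^+(q)\perp\OO_{n-k}(q)$ & $\OO_k^-(q)\perp\OO_{n-k}(q)$\\
$\POm^\pm_n(q)$, $n\equiv2\pmod4$ & $\OO_{n/2}(q)\wr S_2$, $\OO_{n/2}(q)^2$ & $\OO_{n/2}(q^2)$\\
$\POm^-_n(q)$, $4\mid n$ & $\OO^+_{n/2}(q)\perp\OO^-_{n/2}(q)$ & $\OO^-_{n/2}(q^2)$\\
$\POm^+_n(q)$, $4\mid n$ & $\OO^+_{n/2}(q)\wr S_2$ & $\OO^-_{n/2}(q)\wr S_2$, $\OO^+_{n/2}(q^2)$\\
\hline
\end{tabular}
\caption{Centralizers of split involutions}\label{tab}
\end{table}

\begin{theorem}\label{main}
There is a constant $n_0$ with the following property. Let $G$ be an almost simple primitive group with socle $T$ and point stabilizer $M$, where $q$ is odd and $n\ge n_0$. Set $D=(G\cap\hT)/T$. Then $b(G)=2$ if and only if one of the following holds.
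\begin{enumerate}
\item[\rm(1)] $M$ lies in $\cC_4$, $\cC_6$, $\cC_7$ or $\mathcal S$; or in $\cC_2$, with at least three summands; or in $\cC_3$ or $\cC_5$, for a field extension of degree at least three.
\item[\rm(2)] $M=\C_G(\th)$ for a split involution $\th$, and one of the following holds:
\begin{enumerate}
\item[\rm(a)] $D=1$;
\item[\rm(b)] $\th$ is principal and $G\le\hT$;
\item[\rm(c)] $\th$ is principal, $T=\PSL^\e_n(q)$ and $n$ is not a power of $2$;
\item[\rm(d)] $T=\POm_n^+(q)$, $4\mid n$, $|D|=2$ and $\th\th_0\notin G\setminus T$, where $\th_0$ is a principal involution.
\end{enumerate}
\item[\rm(3)] $G=T=\POm^\e_{2r}(3)$ with $3^r\equiv\e\pmod4$, and $M$ is the stabilizer of a nondegenerate $(r-1)$-space.
\end{enumerate}
\end{theorem}

Together with \cite{LS05}, this gives the following.

\begin{cor}
For $q$ odd and $n$ sufficiently large, a non-standard action has base size $2$ in cases {\rm(1)} and {\rm(2)}, and base size $3$ otherwise.
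\end{cor}

Part (1) extends the results quoted above and is the expected answer. The main new content is the determination of all the other cases, for which $n\ge20$ suffices. For $n=2$, conditions (a) and (b) are those found in \cite{B21,CD}. We do not compute $n_0$, and we do not treat even $q$ or small $n$.

\section{Preliminary Results}
Throughout, $q=p^f$ is odd and $n\ge20$. We write $m_2$ for the $2$-part of an integer $m$, and identify signs with $\pm1$. Let $I$ be the group $\GL^\e_n(q)$, $\Sp_n(q)$ or $\OO(V)$ associated with $T$. We say that $T$ has {\em type A} in the first case, and we set $r=\lfloor n/2\rfloor$ in the other two. The adjoint of a linear map $g$ for a bilinear form is $g^*$.

Write $\hT=\bG^F$, where $\bG$ is a simple algebraic group of adjoint type, and set $\Delta=\hT/T$. The order of $\Delta$ is $(n,q-\e)$ in type A, $(4,q^r-\e)$ for $\POm^\e_{2r}(q)$, and $2$ otherwise. The group $\Delta$ is cyclic unless $T=\POm_n^+(q)$ with $4\mid n$.

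\begin{prop}\label{alg}{\rm\cite{Car,N}}
\begin{enumerate}
\item[\rm(i)] We have $\hT=T\bS^F$ for every $F$-stable maximal torus $\bS$ of $\bG$.
\item[\rm(ii)] A connected linear algebraic group of dimension $k$ over $\FF_q$ has at least $(q-1)^k$ rational points. Isogenous tori have the same number of rational points.
\item[\rm(iii)] The regular unipotent elements of $\hT$ form one conjugacy class, and their centralizers in $\hT$ are $p$-groups.
\end{enumerate}
\end{prop}

In type A, a {\em cycle of type $(a,\eta)$} is an orbit of length $a$ of the map $\mu\mapsto\mu^{\e q}$ on $\overline{\FF}_q^{\,*}$, with $\eta=\e^a$. In the other types it is a set $\{\mu^{\pm q^i}\}$ of size $2a$, where $\mu\neq\pm1$ and $\mu^{q^a}=\mu^\eta$.

\begin{prop}\label{wall}{\rm\cite{W}}
Let $\hx\in I$, and outside type A assume that $\hx$ has odd order. Then $\C_I(\hx)$ is a split extension of a $p$-group by a direct product with the following factors.
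\begin{enumerate}
\item[\rm(i)] $\GL^\eta_k(q^a)$, for each cycle of eigenvalues of type $(a,\eta)$ and each size of Jordan block occurring there with multiplicity $k$.
\item[\rm(ii)] Outside type A, $\OO_k(q)$ or $\Sp_k(q)$, for each size $i$ of Jordan block with eigenvalue $1$ and multiplicity $k$. The factor is $\OO_k(q)$ exactly when $i$ is odd and $I$ is orthogonal, or $i$ is even and $I$ is symplectic.
\end{enumerate}
If $I$ is orthogonal, then a cycle whose eigenvalues have algebraic multiplicity $m$ belongs to a nondegenerate subspace of type $\eta^m$. All data consistent with the dimension and type of $V$ occur.
\end{prop}

Outside type A, let $w(\hx)$ be the sum of the numbers $k$ in (i), plus the number of factors in (ii) other than $\OO_1(q)$. These factors give an $F$-stable torus which centralizes the image $x$ of $\hx$ in $\hT$. Its order is a product of $w(\hx)$ numbers of the form $q^a\pm1$, including $q^a-\eta$ for each factor in (i). By Proposition~\ref{alg}(ii), this order divides $|\C_{\hT}(x)|$. In particular,
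\begin{equation}\label{w}
2^{w(\hx)}\ \mbox{ divides }\ |\C_{\hT}(x)|.
\end{equation}

In type A, a split involution is a map $g\mapsto(g^*)^{-1}$ for a symmetric form defined over $\FF_q$. In the symplectic case it is induced by a skew-adjoint map $J$ with $J^2$ scalar. In the orthogonal case it is induced by a self-adjoint map $J$ with $J^2$ scalar, whose eigenspaces over $\overline{\FF}_q$ differ in dimension by at most one.

These are the involutory automorphisms of $\bG$ that commute with $F$ and invert a maximal torus. They are all $\bG$-conjugate, so the product of any two of them lies in $\hT$. By Witt's theorem, the principal ones form a single $\hT$-class.

\begin{prop}\label{rich}{\rm\cite{R}}
Let $\th$ be split and $K=\C_\bG(\th)^\circ$. Then $K$ is transitive on the maximal tori inverted by $\th$, and the normalizer in $K$ of such a torus induces the full Weyl group on it.
\end{prop}

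By Lang's theorem in $K$, one of these tori is $F$-stable, and it can be twisted by any element of the Weyl group. Hence {\em a split involution inverts a member of every $\hT$-class of $F$-stable maximal tori}. By Proposition~\ref{alg}(i), it therefore inverts $\Delta$.

\begin{lem}\label{generic}
Let $a=3$ or $a\ge5$, and let $\eta=\pm1$. There exists $\ld\in\overline{\FF}_q^{\,*}$, of order dividing $q^a-\eta$ and coprime to $q^2-1$, such that the $2fa$ elements $\ld^{\pm p^j}$ with $0\le j<fa$ are distinct.
\end{lem}
\demo For $e\ge3$, let $\ell_e$ be a prime modulo which $p$ has order $e$; this exists by Zsigmondy's theorem. Take $\ld$ of order $\ell_{2fa}$ if $\eta=-1$, and of order $\ell_{fa}$ if $\eta=1$ and $fa$ is odd. Otherwise take $\ld$ of order $\ell_{fa}\ell_{fa/2}$. In this last case the only nontrivial relation modulo $\ell_{fa}$ is $-p^{fa/2}\equiv1$, and it fails modulo $\ell_{fa/2}$. None of the indices used divides $2f$, so the order of $\ld$ is coprime to $q^2-1$.\qed

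We call the cycle containing such a $\ld$ {\em generic}.

For a linear map $y$ of a space $Y$ over $\overline{\FF}_q$, let $\nu(y)$ be the least rank of $y-\mu$ over all scalars $\mu$. For $y$ invertible, let $d(y)$ be the rank of $\Ad y-1$ on $\End(Y)$. The Jordan form shows that $d(y)\ge\nu(y)\dim Y$. Set $\k=1$ in type A and $\k=\frac12$ otherwise. If $x\in\Aut(T)$ has prime order $\ell$ and is not induced by a linear map of $V$, set $d(x)=(1-\frac1\ell)n^2$.

\begin{prop}\label{class}{\rm\cite{BGb,LP,LS99}}
Let $x\in\Aut(T)$ have prime order. Then $|x^T|=q^{\k d(x)+O(n)}$. If $x$ is linear and $s=\nu(x)\le n/10$, then $|x^T|\ge q^{2\k s(n-s)-O(s)}$. Moreover, $T$ and its quasisimple covers have at most $q^{O(n)}$ conjugacy classes. All implied constants are absolute.
\end{prop}

\section{Proof of Theorem~\ref{main}}
By Aschbacher's theorem and the tables in \cite[Chapter 3]{KL}, one of the following holds: $M$ is parabolic; $M$ is as in Theorem~\ref{main}(1); or $M=\C_G(\th)$ for an involution $\th\in\Aut(T)$. The last possibility covers the non-parabolic members of $\cC_1$, the members of $\cC_2$ with two summands, the members of $\cC_3$ and $\cC_5$ of degree two, and $\cC_8$.

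Any two parabolic subgroups contain a common maximally split torus. This torus meets $T$ nontrivially by Proposition~\ref{alg}(ii), so $b(G)>2$ in the parabolic case. The other cases are treated in three subsections.

If $M=\C_G(\th)$, then $G=TM$, and we identify the points with the class $\th^T$. We begin with a criterion that holds for every involution $\th$.

\begin{lem}\label{crit}
Let $M=\C_G(\th)$. Then $b(G)=2$ if and only if there exists $x\in T$ such that $\C_G(x)$ has odd order and is inverted by $\th$. In this case $\C_G(x)$ is an abelian subgroup of $T$.
\end{lem}
\demo Since $G$ preserves $\th^T$, we have $[G,\th]\le T$. For $\th'\in\th^T$, the element $x=\th\th'\in T$ is inverted by $\th$. The stabilizer of the two points $\th,\th'$ is the group of fixed points of $\th$ on $\C_G(x)$.

If this group is trivial, then $\th$ is a fixed-point-free automorphism of $\C_G(x)$ with $\th^2=1$. So $\C_G(x)$ is abelian of odd order and is inverted by $\th$. It lies in $T$, because $c^{-2}=[c,\th]\in T$ for each of its elements $c$.

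Conversely, an element $x$ as in the statement has odd order. So $\th x$ is conjugate to $\th$ under $\langle x\rangle$, and $\{\th,\th x\}$ is a base.\qed

We call such an $x$ a {\em witness}. Outside type A, $\hx$ will denote its lift of odd order to $I$.

\subsection{$M=\C_G(\th)$, where $\th$ is split}
This subsection is devoted to the following theorem.

\begin{theorem}\label{main1}
Let $n\ge20$ and $M=\C_G(\th)$, where $\th$ is split. Then $b(G)=2$ if and only if one of the conditions {\rm(a)--(d)} in Theorem~\ref{main} holds.
\end{theorem}

The involution $\th$ centralizes $D$ and inverts $\Delta$. Hence $D$ lies in $\Delta[2]=\{\d\in\Delta\mid\d^2=1\}$. So there are three cases: $D=1$; $D=\Delta[2]\ne1$; and $\Delta\cong\mathbb Z_2^2$ with $|D|=2$. They are settled in Lemmas~\ref{D1}, \ref{Dfull} and \ref{Dhalf}, which together prove Theorem~\ref{main1}. The next lemma disposes of field automorphisms in all three.

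\begin{lem}\label{nofield}
Suppose that the eigenvalues of $\hx\in I$ form one generic cycle, or two generic cycles with different values of $a$. Outside type A, the eigenvalue $1$ is also allowed. Then the image $x$ of $\hx$ lies in $T$, and every element of $\C_{\Aut(T)}(x)$ is induced by a linear map commuting with $\hx$.
\end{lem}
\demo The order of $\hx$ is coprime to $q^2-1$. Hence $x\in T$, and $\hx$ is the only lift of $x$ to $I$ with this property. So an automorphism centralizing $x$ fixes $\hx$.

This automorphism acts on eigenvalues by a map $\mu\mapsto\mu^{\pm p^j}$, determined by its field part and, for $\PSL_n(q)$, its graph part. It preserves each cycle, as the cycles have different sizes. By Lemma~\ref{generic}, the only such maps preserving a generic cycle are the powers of $\mu\mapsto\mu^{\e q}$ in type A, and the maps $\mu\mapsto\mu^{\pm q^i}$ in the other types. So the automorphism is linear.\qed

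\subsubsection{The case $D=1$}
\begin{lem}\label{D1}
If $D=1$, then $b(G)=2$.
\end{lem}
\demo We choose $\hx\in I$ with distinct eigenvalues, forming generic cycles as follows.
\begin{enumerate}
\item[(i)] In type A, take one cycle with $a=n$ if $n$ is odd, or if $4\mid q-\e$ and $n_2\le(q-\e)_2$. Otherwise $n$ is even and $(q-\e)_2\le n_2$, and we take two cycles with $a=3$ and $a=n-3$.
\item[(ii)] For $\PSp_{2r}(q)$ and $\Omega_{2r+1}(q)$, take one cycle of type $(r,\eta)$ with $q^r-\eta\equiv2\pmod4$. In the second group, $1$ is also an eigenvalue.
\item[(iii)] For $\POm^\e_{2r}(q)$, take one cycle of type $(r,\e)$ if $q^r-\e\equiv2\pmod4$. Otherwise take cycles of types $(3,\eta_1)$ and $(r-3,\eta_2)$, where $q^3-\eta_1\equiv q^{r-3}-\eta_2\equiv2\pmod4$. Then $\eta_1\eta_2\equiv q^r\equiv\e\pmod4$, as required.
\end{enumerate}
By Lemma~\ref{nofield}, $\C_{\Aut(T)}(x)=\bS^F$ for an $F$-stable maximal torus $\bS$. The order of $\bS^F$ is the product of the numbers $q^a-\eta$ over the cycles, divided by $q-\e$ in type A. In each case $|\bS^F|_2=|\Delta|_2$. So $\bS^F\cap T$ has odd order by Proposition~\ref{alg}(i).

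After replacing $x$ by a $\hT$-conjugate, we may assume that $\th$ inverts $\bS$. As $D=1$, we have $\C_G(x)=\bS^F\cap T$, and $x$ is a witness.\qed

\subsubsection{The case $D=\Delta[2]\neq1$}
In type A, the dimension $n$ is now even. For a nilpotent map $N$, set $c(N)=(1+N)(1-N)^{-1}$. The map $c$ is a conjugation-equivariant bijection from the skew-adjoint nilpotent maps to the unipotent isometries.

\begin{lem}\label{model}
Let $\th$ be split.
\begin{enumerate}
\item[\rm(i)] The involution $\th$ inverts a regular unipotent element $x\in T$ if and only if it is principal. In this case it inverts $\C_{\hT}(x)$.
\item[\rm(ii)] In type A, if $\th$ is principal and $n$ is not a power of $2$, then there exists $x\in T$ such that $\C_{\Aut(T)}(x)$ has odd order and is inverted by $\th$.
\end{enumerate}
\end{lem}
\demo We first construct principal involutions with the stated properties.

{\it Type A.} Write $n=am$ with $a$ odd. Let $V_0$ have the $\FF_{q^a}$-basis $e_0,\dots,e_{m-1}$, and set $Ne_i=e_{i+1}$, with $e_m=0$. Give $V_0$ the symmetric form ${\rm Tr}_{\FF_{q^a}/\FF_q}\sum u_iv_{m-1-i}$. It has plus type, as $m$ is even.

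If $\e=1$, let $V=V_0$ and $\omega=1$. If $\e=-1$, let $V=V_0\otimes\FF_{q^2}$ with the induced Hermitian form, and choose $\omega\ne0$ with $\omega^q=-\omega$. Set $\hx=\ld\,c(\omega N)\in I$, where $\ld=1$ if $a=1$, and $\ld$ lies in a generic cycle of type $(a,\e)$ if $a>1$.

The map $\hx$ is self-adjoint for the symmetric form, and every map commuting with it is a polynomial in $\hx$. So the principal involution $g\mapsto(g^*)^{-1}$ inverts $\C_I(\hx)$. For $a=1$, the element $x$ is regular unipotent. For $a>1$, Lemma~\ref{nofield} shows that the order of $\C_{\Aut(T)}(x)$ is a power of $p$ times $(q^a-\e)/(q-\e)$, which is odd. This proves (ii).

{\it The other types.} Let $V'$ have the basis $e_0,\dots,e_{m-1}$, and set $Ne_i=e_{i+1}$. Let $(e_i,e_j)$ be $(-1)^i$ if $i+j=m-1$, and $0$ otherwise. Set $Je_i=(-1)^ie_i$ and $\hx=c(N)$.

For $\PSp_n(q)$ and $\Omega_n(q)$, take $m=n$ and $V=V'$. A similitude $g$ commuting with $\hx$ is a polynomial in $N$. So $JgJ=g^*$, which is a scalar multiple of $g^{-1}$.

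For $\POm^\e_n(q)$, take $m=n-1$ and $V=V'\perp\langle v\rangle$ of type $\e$, with $Nv=0$ and $Jv=-v$. Let $\phi$ send $e_0$ to $v$ and the other basis vectors to $0$. The skew-adjoint maps commuting with $N$ are spanned by $\phi-\phi^*$ and the odd powers of $N$, and conjugation by $J$ negates each of these. So $J$ inverts the $p$-group $\C_{\hT}(x)$.

In each case the eigenspaces of $J$ show that it induces a principal involution.

Finally, let $\th$ be any split involution inverting a regular unipotent element. By Proposition~\ref{alg}(iii), we may assume that this element is the $x$ above, which is inverted by a principal $\th_0$. Then $\th\th_0\in\C_{\hT}(x)$ has odd order, so $\th$ and $\th_0$ are conjugate under $\C_{\hT}(x)$. This proves (i).\qed

\begin{lem}\label{w0}
Outside type A, let $x$ be a witness with $w(\hx)=0$. Assume that $|\C_{\hT}(x)|$ is odd, or that $T=\POm^\e_{2r}(q)$ and $|\C_{\hT}(x)|_2\le2$. Then $x$ is regular unipotent.
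\end{lem}
\demo Here $\hx$ is unipotent, and all the factors of its centralizer are $\OO_1(q)$. Let $h$ be their number. For $\PSp_n(q)$ and $\Omega_n(q)$, they give a subgroup of order $2^{h-1}$ in $\hT$, so $h=1$. For $\POm^\e_{2r}(q)$, they give a subgroup of order $2^{h-2}$ and $h$ is even, so $h=2$.

In the last case write $V=V'\perp V''$, where $\hx=c(N)$ has single Jordan blocks of odd sizes $k>l$ on $V'$ and $V''$. Let $\phi$ commute with $N$, map $V'$ onto $V''$ and vanish on $V''$. The maps $X=\phi-\phi^*$ and $Y=N(\phi+\phi^*)$ are skew-adjoint and nilpotent, and they commute with $N$. On $V'$ we have $XY-YX=-2N\phi^*\phi$, which has rank $l-1$. But $c(X)$ and $c(Y)$ commute, since $\C_G(x)$ is abelian. So $l=1$, and $x$ is regular.\qed

\begin{lem}\label{Dfull}
If $D=\Delta[2]\ne1$, then $b(G)=2$ if and only if {\rm(b)} or {\rm(c)} holds.
\end{lem}
\demo Both conditions are sufficient by Lemmas~\ref{crit} and \ref{model}. Conversely, let $x$ be a witness. Every involution of $\hT$ lies in $G$, so $\C_{\hT}(x)$ has odd order. Outside type A, it follows from (\ref{w}) and Lemma~\ref{w0} that $x$ is regular unipotent.

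In type A, take a lift $\hx\in I$. Then $|\C_I(\hx)|/(q-\e)$ is odd. By Proposition~\ref{wall}, there is only one factor, and it is $\GL_1^\e(q^a)$ with $a$ odd. So all Jordan blocks of the unipotent part $\hu$ of $\hx$ have the even size $m=n/a$. As $\th$ inverts $\hu$, we have $\hu^*=\hu$. Hence $(\hu-1)^{m/2}V$ is a totally isotropic $\frac n2$-space for the symmetric form, and it is defined over $\FF_q$. Thus $\th$ is principal. If $a>1$, then (c) holds. If $a=1$, then $x$ is regular unipotent.

We may now assume that $x$ is regular unipotent. Then $\th$ is principal by Lemma~\ref{model}, and it remains to show that $G\le\hT$. Let $g\in M$. By Proposition~\ref{alg}(iii), $x^g=x^h$ for some $h\in\hT$. Since $\th$ inverts both $x$ and $x^h$, we get $h^\th h^{-1}\in\C_{\hT}(x)\le T$. As $\th$ inverts $\Delta$, this gives $h^2\in T$, and so $h\in G$. Then $gh^{-1}\in\C_G(x)\le T$ by Lemma~\ref{crit}. Hence $g\in\hT$, and $G=TM\le\hT$.\qed

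\subsubsection{The case $T=\POm^+_{2r}(q)$, $r$ even, $|D|=2$}
Write $\Delta=\{1,\d_0,\d_1,\d_2\}$, where $\PSO(V)/T=\langle\d_0\rangle$. The elements of $\PO(V)\setminus\PSO(V)$ interchange $\d_1$ and $\d_2$ (see \cite[\S2.7]{KL}). Let $D=\langle\d\rangle$, and fix a principal involution $\th_0$. It lies in $\PSO(V)$.

The split involutions lie in $\hT$. They meet all four cosets of $T$, because $\th_0\bS^F$ consists of split involutions when $\th_0$ inverts $\bS$. The group $\C_\bG(\th_0)$ has four components, so by Lang's theorem there are at most four $\hT$-classes of split involutions. Therefore {\em the $\hT$-class of $\th$ is determined by the coset $\th\th_0T$}.

We also use the following construction, which is valid in any orthogonal space. If $V=\FF_q[\hx]v$ for an isometry $\hx$, set
\begin{equation}\label{J}
J:\ P(\hx)v\longmapsto P(\hx^{-1})v\qquad(P\in\FF_q[X]).
\end{equation}
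Then $J$ is an isometry, $J^2=1$, and $JgJ=g^*$ for all $g\in\FF_q[\hx]$. If $\pm1$ are not eigenvalues of $\hx$, then the two eigenspaces of $J$ have equal dimension.

\begin{lem}\label{block}
Let $\hx$ have odd order and a single cycle of eigenvalues, of type $(a,\eta)$ with $q^a-\eta\equiv2\pmod4$. Suppose that each eigenvalue has one Jordan block, of even size $m$. Then $\C_{\hT}(x)$ is abelian and $|\C_{\hT}(x)|_2=2$. Its involution has image $\d_i$ in $\Delta$ for some $i\in\{1,2\}$. The split involutions $\th$ inverting $x$ all invert $\C_{\hT}(x)$, and for them $\th\th_0T$ takes exactly the values $1$ and $\d_i$.
\end{lem}
\demo The centralizer of $\hx$ in $\End(V)$ is $\FF_q[\hx]$. By Proposition~\ref{wall}, $\C_{\hT}(x)\cap\PSO(V)$ has odd order. Norms of finite fields are surjective, so there is a polynomial $z$ in the semisimple part of $\hx$ such that $z^*z$ is a nonsquare scalar. It gives an element of $\C_{\hT}(x)\setminus\PSO(V)$. This proves the statements on $\C_{\hT}(x)$.

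Let $J$ be as in (\ref{J}), and let $\hu$ be the unipotent part of $\hx$. The space $(\hu-1)^{m/2}V$ is totally singular and $J$-invariant, of dimension $r$. So it meets each eigenspace of $J$ in a totally singular $\frac r2$-space, and $J$ is principal. The map $Jz$ is self-adjoint with nonsquare scalar square, so it is also split. Finally, every split involution inverting $x$ lies in $J\C_{\hT}(x)$, and $J$ inverts $\C_{\hT}(x)$.\qed

\begin{lem}\label{Dhalf}
We have $b(G)=2$ if and only if $\th\th_0T\ne\d$.
\end{lem}
\demo We first construct witnesses when $\th\th_0T\ne\d$.

(1) Suppose that $\th\th_0T\ne\d_0$. Choose $i\in\{1,2\}$ with $\d_i\ne\d$ and $\th\th_0T\in\{1,\d_i\}$. Take $\hx$ as in Lemma~\ref{block}, with $m=2$ and a generic cycle with $a=r/2$. Conjugating by a reflection if necessary, we may assume that the lemma gives this value of $i$. After conjugating by $\hT$, we may also assume that $\th$ inverts $x$. By Lemma~\ref{nofield}, $\C_G(x)\le\C_{\hT}(x)$, and the involution of the latter group is not in $G$. So $x$ is a witness.

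(2) Suppose that $\th\th_0T=\d_0$, so that $\d\in\{\d_1,\d_2\}$. As $D$ is normal in $G/T$, we have $G\cap\PO(V)=T$. Write $V=V_1\perp V_2$ with both summands of minus type and $\dim V_2=4$. Let $\hx$ have a generic cycle of type $(r-2,-1)$ on $V_1$, and be unipotent with Jordan blocks of sizes $3$ and $1$ on $V_2$.

A similitude commuting with $\hx$ has square multiplier, because of the factors $\OO_1(q)$. So $\C_{\Aut(T)}(x)\le\PO(V)$ by Lemma~\ref{nofield}, and $\C_G(x)=\C_T(x)$. The centralizer of $x$ in $\PSO(V)$ is $S\times P$, where $S$ is a cyclic maximal torus of $\SO(V_1)$ and $P$ is a $p$-group acting on $V_2$. Here $|S|=q^{r-2}+1\equiv2\pmod4$ and $S\not\le\Omega(V_1)$. Since $-1\in\Omega(V)$, the involution $t$ of $S$ is not in $T$. So $\C_T(x)$ has odd order.

Define $J$ by (\ref{J}) on $V_1$, and as in the proof of Lemma~\ref{model} on $V_2$. Then $J$ and $Jt$ are split involutions inverting $S\times P$, and they lie in the two cosets of $T$ in $\PSO(V)$. So one of them is $\hT$-conjugate to $\th$, and a $\hT$-conjugate of $x$ is a witness.

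\vskip2mm
Now suppose that $\th\th_0T=\d$ and that $x$ is a witness. Then $|\C_{\hT}(x)|_2\le2$, and so $w(\hx)\le1$. As $\th$ is not principal, Lemmas~\ref{model} and \ref{w0} show that $w(\hx)=1$. Let $J$ induce $\th$.

Assume that $\C_I(\hx)$ has a factor $\OO_1(q)$, belonging to the Jordan size $i$. Then $J$ acts on the $1$-dimensional quotient of $\ker(\hx-1)\cap(\hx-1)^{i-1}V$ by $\ker(\hx-1)\cap(\hx-1)^iV$. So $J^2$ is a square scalar, whence $\th\in\PSO(V)$ and $\d=\d_0$. Thus $\PSO(V)\le G$. The one factor different from $\OO_1(q)$ contains an involution of determinant $1$, and this is not $-1$. Hence $\C_G(x)$ has even order, a contradiction.

So $\C_I(\hx)$ has only one factor. If $\hx$ is unipotent, then this factor is $\Sp_k(q)$, or $\OO_k(q)$ with $k\ge4$, because $r$ is even. In both cases $4$ divides $|\C_{\hT}(x)|$, a contradiction.

Hence the factor is $\GL_1^\eta(q^a)$, and $q^a-\eta\equiv2\pmod4$. The Jordan size $m=r/a$ satisfies $\eta^m=1$. If $m$ were odd, then $\eta=1$ and $a$ would be even, giving $4\mid q^a-\eta$. So $m$ is even, and Lemma~\ref{block} gives $\d=\th\th_0T=\d_i$. Then the involution of $\C_{\hT}(x)$ lies in $G$, which is again a contradiction.\qed

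\subsection{$M=\C_G(\th)$, where $\th$ is not split}
Here we prove the following theorem.

\begin{theorem}\label{main2}
Let $n\ge20$ and $M=\C_G(\th)$, where $\th$ is not split. Then $b(G)=2$ if and only if case {\rm(3)} of Theorem~\ref{main} holds.
\end{theorem}

\begin{lem}
If $b(G)=2$, then $T$ is orthogonal and $M$ is the stabilizer of a nondegenerate subspace.
\end{lem}
\demo Let $\th'\in\th^T$ and $x=\th\th'$. Since $|\Delta|\le n<2^{n/2-1}$, it suffices in all other cases to find at least $2^{n/2-1}$ elements of $\hT$ centralizing $\th$ and $\th'$.

Suppose that $\th$ is a field or graph-field involution. It is induced by a Frobenius map $\sigma$ of $\bG$ with $\sigma^2=F$. The connected group $\C_\bG(x)^\circ$ is $\sigma$-stable, of dimension at least the rank of $\bG$. Its $\sigma$-fixed points centralize $\th$ and $x$, and Proposition~\ref{alg}(ii) applies over the field of order $\sqrt q\ge3$.

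Otherwise $\th$ is an automorphism of the algebraic group $\bG$. Let $K=\C_\bG(\th)^\circ$. By Proposition~\ref{alg}(ii), it suffices to show that $\dim\C_K(\th')\ge\frac n2-1$. If $K$ has type $\Sp_n$ in $\PGL_n$, type $\Sp_k\times\Sp_{n-k}$ in $\PSp_n$, or type $\GL_{n/2}$ in $\PSO_n$, then this holds because $2\dim K-\dim\bG\ge\frac n2$.

The remaining case is type $\GL_k\times\GL_{n-k}$ in $\PGL_n$, with $k\le\frac n2$. Lift $\th,\th'$ to conjugate involutions $J,J'$ over $\overline{\FF}_q$. As $J'$ varies, the characteristic polynomial of $JJ'$ is constant on $K$-orbits. It takes all the values $(X-1)^{n-2k}\prod_{i=1}^k(X^2-c_iX+1)$. So the generic orbit, and hence every orbit, has codimension at least $k$ in the class of $J$. Therefore $\dim\C_K(\th')\ge(n-2k)^2-1+k\ge\frac n2-1$.\qed

\noindent{\bf Proof of Theorem~\ref{main2}}\hskip10pt
We may assume that $M$ is the stabilizer of a nondegenerate subspace $U$ with $n-2\dim U\ge2$. Let $\{U,U'\}$ be a base, and set $W=(U+U')^\perp$. Then $\dim W\ge2$.

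Suppose that $W$ is not a nondegenerate plane. Then it contains a singular vector $u\ne0$ and a vector $v\perp u$ independent of $u$. The corresponding Siegel transformation is a nontrivial element of $T$ fixing $U+U'$ pointwise, a contradiction. So $W$ is a nondegenerate plane, $n=2r$ and $\dim U=r-1$.

The group $\OO(W)$ fixes $U$ and $U'$. Hence $\Omega(W)=1$, which means that $q=3$ and $W$ is hyperbolic. Now $\OO(W)$ maps isomorphically onto $\OO(V)/\Omega(V)$. If $-1\notin\Omega(V)$, then $-1_W$ gives a nontrivial element of $T$. So $-1\in\Omega(V)$, that is $3^r\equiv\e\pmod4$. It also follows that $G\cap\PO(V)=T$.

Suppose that $G\ne T$. Then $G$ contains a similitude with multiplier $-1$. It preserves the discriminant of $U$, so $r-1$ is even and $\e=-1$. Let $J,J'$ be the isometric involutions whose $(-1)$-eigenspaces are $U,U'$, and set $\hx=JJ'$. This element fixes $W$ pointwise, so it has odd order by the proof of Lemma~\ref{crit}. It has no fixed vector on $W^\perp=U\oplus U'$. The map $y=\hx+\hx^{-1}$ is self-adjoint and commutes with $J$ and $J'$.

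If $\hx$ had two cycles of eigenvalues, then sign changes on their subspaces, together with $\OO(W)$, would give $16$ isometries fixing $U$ and $U'$. At least $4$ of them would lie in $\Omega(V)$, a contradiction. So there is one cycle, of type $(a,\eta)$ and multiplicity $m=(r-1)/a$. Since $\eta^m=\e=-1$, the number $m$ is odd and $a$ is even.

Hence some polynomial $z$ in $y$ satisfies $z^2=-1$ on $W^\perp$. It is a similitude of $W^\perp$ with multiplier $-1$, and it extends to $V$ by a similitude of $W$. Together with $\OO(W)$, this shows that the stabilizer of $U$ and $U'$ in $\Aut(T)$ covers $\Aut(T)/T$. This contradicts $G\neq T$, and so (3) holds.

Conversely, assume (3). Write $V=W\perp V'$, with $W$ a hyperbolic plane. Let $\hx$ be trivial on $W$ and have a generic cycle of type $(r-1,\e)$ on $V'$. Its centralizer $S$ in $\OO(V')$ is a maximal torus, and $S\not\le\Omega(V')$. Let $J$ be trivial on $W$ and given by (\ref{J}) on $V'$. Multiplying $J$ by an element of $S\setminus\Omega(V')$ changes its spinor norm, and hence the discriminant of its $(-1)$-eigenspace. So we may assume that $J$ induces $\th$.

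An element of $\Omega(V)$ centralizing $\th$ and $x$ commutes with $J$ and $\hx$. So it acts as $\pm1$ on $V'$ and on $W$. Since $-1_W\notin\Omega(V)$ and $-1\in\Omega(V)$, it is a scalar. Thus $\{\th,\th x\}$ is a base.\qed

\subsection{$M$ as in Theorem~\ref{main}(1)}
The following theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{main3}
If $M$ is as in Theorem~\ref{main}{\rm(1)} and $n$ is sufficiently large, then $b(G)=2$.
\end{theorem}

For $M\in\mathcal S$, this is contained in the main theorem of \cite{BGS2}, whose exceptions have bounded dimension. In the other cases we use the method of Liebeck and Shalev \cite{LS99}. For a random $g\in T$, the probability that $M\cap M^g\ne1$ is at most
$$Q=\sum_{x\in M,\ |x|\ {\rm prime}}\frac{|x^T\cap M|}{|x^T|}.$$
Suppose that a union of $T$-classes, each of size at least $B$, contains at most $A$ elements of $M$. Then it contributes at most $A^2/B$ to $Q$. We shall show that $Q\to0$ as $n\to\infty$; all estimates are uniform in $q$.

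\begin{lem}\label{rank}
Let $y\in\GL(Y)$ and $z\in\GL(Z)$, over $\overline{\FF}_q$.
\begin{enumerate}
\item[\rm(i)] We have $\nu(y\otimes z)\ge\nu(y)\dim Z$ and $d(y\otimes z)\ge d(y)(\dim Z)^2$.
\item[\rm(ii)] Suppose that $y^\ell$ is a scalar for a prime $\ell$, and that $y$ permutes the summands of $Y=Y_1\oplus\dots\oplus Y_t$, each of dimension $m$. Let $d_0(y)$ be the rank of $\Ad y-1$ on $\bigoplus\End(Y_i)$. Then $d(y)\ge t\,d_0(y)$.
\end{enumerate}
\end{lem}
\demo For two spaces $A,B$, each with a linear operator, the dimension of the space of intertwining maps is the inner product of the dual Jordan partitions. Hence
\begin{equation}\label{hom}
2\dim\Hom_{\rm op}(A,B)\le\dim\End_{\rm op}(A)+\dim\End_{\rm op}(B).
\end{equation}
In particular, $\mu\Ad y-1$ has rank at least $d(y)$ for every scalar $\mu\neq0$. Now (i) follows by putting $z$ and $\Ad z$ in triangular form.

For (ii), suppose that $y$ fixes $h$ summands. Let $R$ be their contribution to $d_0(y)$, and set $\beta=(1-\frac1\ell)m^2$. Since $y^\ell$ is a scalar, we have $R\le\beta h$. The spaces $\Hom(Y_i,Y_j)$ with $Y_i,Y_j$ not both fixed are permuted in orbits of length $\ell$. So $d_0(y)=\beta(t-h)+R$, while (\ref{hom}) gives $d(y)\ge\beta(t^2-h^2)+hR$. Hence $d(y)-t\,d_0(y)\ge(t-h)(\beta h-R)\ge0$.\qed

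\begin{lem}
If $M\in\cC_6\cup\cC_7$, then $Q\to0$.
\end{lem}
\demo Here $|M|\le q^{O(n)}$. By Proposition~\ref{class}, it suffices to show that $d(x)\ge n^{3/2}$ for every linear $x\in M$ of prime order, when $n$ is large.

In $\cC_6$, the map $\Ad x$ permutes the $n^2$ lines spanned by the elements of the defining group of symplectic type. Either it moves at least half of them, or it acts on them by a nontrivial character. So $d(x)\ge n^2/4$.

In $\cC_7$, the tensor factors have dimension $a\le\sqrt n$. If $x$ fixes all of them, then $d(x)\ge(n/a)^2a\ge n^{3/2}$ by Lemma~\ref{rank}(i). Otherwise $x$ permutes some $\ell$ factors cyclically. On the endomorphisms of their product it is conjugate to the cyclic shift, so $\Ad x-1$ has rank at least $(a^{2\ell}-a^2)/2$ there. Lemma~\ref{rank}(i) then gives $d(x)\ge3n^2/8$.\qed

Now let $M$ lie in one of $\cC_2,\dots,\cC_5$. Let $t$ be the number of summands for $\cC_2$, and the degree of the field extension for $\cC_3$ and $\cC_5$. For $\cC_4$, let $a\le b$ be the dimensions of the tensor factors, and set $t=a^2$. Then $t\ge3$ and $|M|\le q^{\k n^2/t+o(n^2)}$.

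\begin{lem}
The linear elements $x$ with $\nu(x)\le n/10$ contribute $o(1)$ to $Q$.
\end{lem}
\demo Set $s=\nu(x)$. We can lift $x$ to an isometry $\hx$ such that $\hx-1$ has rank $s$. An isometry $y$ of a symplectic, orthogonal or unitary space is determined by the image of $y-1$ and a form on this image \cite{W}. So a classical group of dimension $m$ over $\FF_q$, of the same kind as $I$, has at most $q^{2\k mj+2j}$ elements $y$ with $y-1$ of rank $j$. The same bound is clear for linear groups. We claim that $M$ has at most $q^{2\k ns/t+o(ns)}$ linear elements with $\nu=s$.

In $\cC_2$, set $m=n/t$. If $\hx$ moves $h$ summands, then they contribute $s_1\ge hm/2$ to the rank. The action on them can be chosen in at most $t^{2h}q^{\k hm^2+O(hm)}\le n^{4s}q^{2\k ms_1+O(s)}$ ways. The remaining rank can be distributed over the fixed summands in at most $n^s$ ways. The claim follows from the bound above.

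In $\cC_3$, the map $\hx$ is linear over the extension field, since otherwise $s\ge n/2$. We apply the bound in dimension $n/t$, with rank $s/t$ and field size $q^t$. In $\cC_5$, we apply it in dimension $n$ with field size $q^{1/t}$.

In $\cC_4$, write $x=x_1\otimes x_2$, where $x_2$ acts on the $b$-dimensional factor. Then $\nu(x_2)\le s/a$, which leaves $q^{2\k bs/a+O(s)}$ choices for $x_2$. If $x_1\ne1$, then $s\ge b\ge\sqrt n$, and there are at most $q^{O(n)}=q^{o(ns)}$ choices for $x_1$. This proves the claim.

By Proposition~\ref{class}, $|x^T|\ge q^{7\k ns/4}$ for large $n$. As $t\ge3$, the total contribution is at most $\sum_{s\ge1}q^{-\k ns/3}=o(1)$.\qed

\begin{lem}
The remaining elements contribute $o(1)$ to $Q$.
\end{lem}
\demo These elements have $d(x)\ge n^2/10$, and $d(x)$ takes at most $n^2+q$ values. We claim that at most $q^{\k d/3+o(n^2)}$ of them have $d(x)=d$. If $t\ge30$, this follows from the bound on $|M|$.

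Let $t<30$. Then $M$ has a normal subgroup $M_1$ of index $q^{O(n)}$ which is a central product of at most $29$ quasisimple classical groups, each of dimension at least $n/29$. (In $\cC_4$ we keep only the larger factor.) So $M$ has at most $q^{O(n)}$ conjugacy classes, and it suffices to show that $|x^{M_1}|\le q^{\k d/t+O(n)}$. We apply Proposition~\ref{class} to the factors of $M_1$ fixed by $x$. On an orbit of $\ell$ factors, $x$ centralizes a diagonal subgroup.

If $x$ is linear, then up to a factor $q^{O(n)}$ the size $|x^{M_1}|$ is $q^{\k d_0(x)}$ in $\cC_2$ and $\cC_3$, $q^{\k d(x_2)}$ in $\cC_4$, and $q^{\k d/t}$ in $\cC_5$. Here $d_0$ refers to the decomposition of $V\otimes\overline{\FF}_q$ into $t$ summands permuted by $x$. The bound now follows from Lemma~\ref{rank}.

If $x$ is not linear and has order $\ell$, then the same formulae give $|x^{M_1}|\le|M_1|^{1-1/\ell}q^{O(n)}=q^{\k d/t+O(n)}$. This proves the claim.

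Since $|x^T|=q^{\k d+O(n)}$, the total contribution is at most $(n^2+q)\,q^{-\k n^2/30+o(n^2)}=o(1)$.\qed

Thus $Q<1$ for all sufficiently large $n$. This proves Theorem~\ref{main3}, and Theorem~\ref{main} follows from Theorems~\ref{main1}, \ref{main2} and \ref{main3}.

\begin{thebibliography}{99}\small
\bibitem{B07} T.C. Burness, On base sizes for actions of finite classical groups, {\it J. London Math. Soc.} 75 (2007), 545--562.
\bibitem{B21} T.C. Burness, Base sizes for primitive groups with soluble stabilisers, {\it Algebra Number Theory} 15 (2021), 1755--1807.
\bibitem{BGL} T.C. Burness, M. Garonzi and A. Lucchini, On the minimal dimension of a finite simple group, arXiv:1903.09607.
\bibitem{BGb} T.C. Burness and M. Giudici, {\it Classical Groups, Derangements and Primes}, Cambridge Univ. Press, 2016, Chapter 3.
\bibitem{BG} T.C. Burness and M. Giudici, On the Saxl graph of a permutation group, {\it Math. Proc. Cambridge Philos. Soc.} 168 (2020), 219--248.
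\bibitem{BGS1} T.C. Burness, R.M. Guralnick and J. Saxl, On base sizes for symmetric groups, {\it Bull. London Math. Soc.} 43 (2011), 386--391.
\bibitem{BGS2} T.C. Burness, R.M. Guralnick and J. Saxl, Base sizes for $\mathcal S$-actions of finite classical groups, {\it Israel J. Math.} 199 (2014), 711--756.
\bibitem{BGS3} T.C. Burness, R.M. Guralnick and J. Saxl, On base sizes for algebraic groups, {\it J. Eur. Math. Soc.} 19 (2017), 2269--2341.
\bibitem{BOW} T.C. Burness, E.A. O'Brien and R.A. Wilson, Base sizes for sporadic simple groups, {\it Israel J. Math.} 177 (2010), 307--333.
\bibitem{Car} R.W. Carter, {\it Finite Groups of Lie Type}, Wiley, 1985.
\bibitem{CD} H. Chen and S. Du, On the Burness--Giudici conjecture, arXiv preprint, August 2020.
\bibitem{H} H.Y. Huang, Base sizes of primitive groups of diagonal type, {\it Forum Math. Sigma} 12 (2024).
\bibitem{J} J.P. James, Two point stabilisers of partition actions of linear groups, {\it J. Algebra} 297 (2006), 453--469.
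\bibitem{KL} P. Kleidman and M. Liebeck, {\it The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.
\bibitem{LP} M.W. Liebeck and L. Pyber, Upper bounds for the number of conjugacy classes of a finite group, {\it J. Algebra} 198 (1997), 538--562.
\bibitem{LS99} M.W. Liebeck and A. Shalev, Simple groups, permutation groups, and probability, {\it J. Amer. Math. Soc.} 12 (1999), 497--520.
\bibitem{LS05} M.W. Liebeck and A. Shalev, Character degrees and random walks in finite groups of Lie type, {\it Proc. London Math. Soc.} 90 (2005), 61--86.
\bibitem{N} M.V. Nori, On subgroups of $\GL_n(\FF_p)$, {\it Invent. Math.} 88 (1987), 257--275.
\bibitem{R} R.W. Richardson, Orbits, invariants, and representations associated to involutions of reductive groups, {\it Invent. Math.} 66 (1982), 287--312.
\bibitem{RT} A. Rizzoli and A.R. Thomas, Common neighbour conjectures for Saxl graphs fail at every base size, arXiv:2609.01367.
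\bibitem{W} G.E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, {\it J. Austral. Math. Soc.} 3 (1963), 1--62.
\end{thebibliography}
\end{document}
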